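# Momentum distribution of liquid helium with many spin states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-body density matrix $\rho(r)$ and the momentum distribution $n(p)$ of a Fermi liquid with $\nu$ spin states at $T=0$, letting $\nu$ grow at fixed density, mass and pair potential. Simulations of $^3$He have suggested that $\rho(r)$ is roughly the product of the density matrices of the ideal Fermi gas and of the Bose liquid with the same Hamiltonian. We prove that for $\nu\to\infty$ the Fermi ground state becomes locally a Bose ground state, whatever the strength of the interaction. If the Bose liquid is a single phase with condensate fraction $n_0$, the Pauli bound $n(p)\le1$ is replaced at small momenta by $n(p)\le n_0$, and an exact sum rule relates $n(p)$ to the spin fluctuations. It follows that in a normal Fermi liquid $n(p)$ tends in the mean to a step of height $n_0$, and that the factorization becomes exact. No nodal approximation or expansion in the interaction is used.

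## I. Introduction

The depletion of the low-momentum states is one of the most direct measures of correlation in a quantum liquid. For bosons it is described by the condensate fraction $n_0$, and for fermions by the step $Z$ of the momentum distribution at the Fermi wave vector $p_F$ [1]. In helium both are far below unity, and perturbation theory gives no reliable relation between them.

Moroni, Senatore and Fantoni (MSF) [2] calculated these quantities by Diffusion Monte Carlo. Their condensate fraction for $^4$He, $0.0717(5)$, agrees with the recent path integral value $0.071(1)$ [3]. For $^3$He, treated with fixed nodes, they observed that

$$\rho(r)\simeq\rho_0(r)\,\rho_B(r),\qquad Z\simeq n_0. \tag{1}$$

Here $\rho_0$ belongs to the ideal Fermi gas, while $\rho_B$ and $n_0$ belong to $^3$He with Bose statistics. They found $Z=0.21(2)$ and $n_0=0.208(5)$.

The support for Eq. (1) has since come from approximate theories. Boronat, Polls and Fabrocini [4] identified it as the lowest term of the Wu–Feenberg expansion [5] of a trial function, and found it accurate in Hyper-Netted-Chain calculations of dilute mixtures. On a lattice, the slave-rotor mean-field theory of Florens and Georges [6] likewise expresses $Z$ as the condensate of an auxiliary boson. It is also known that fermions with many spin states resemble bosons. Yang and You showed this for the energy of the one-dimensional contact gas [7], and it has been observed in the high-momentum tail of a dilute three-dimensional gas [8]. Neither result concerns the Fermi surface.

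The rigorous calculations of momentum distributions that we know above one dimension rely on weak coupling or low density. They include a weakly coupled planar Fermi liquid [9], low-energy states of the dilute Fermi gas [10], and the ground state of dilute Bose hard spheres [11].

In this paper we show that Eq. (1) is exact for a normal liquid with many spin states, at the density and with the interaction of real helium. The paper is organized as follows. Section II specifies the model. In Sec. III we prove that the liquid is locally bosonic. In Sec. IV we derive the bound on $n(p)$, the sum rule and the factorization. Section V contains our conclusions and the limitations of the result.

## II. Model and definitions

We consider $N$ atoms in a periodic box of side $L$, at fixed density $\rho=N/L^3$, with

$$H=-D\sum_i\nabla_i^2+V,\qquad V=\sum_{i<j}v({\bf r}_i-{\bf r}_j),\qquad D=\frac{\hbar^2}{2M}. \tag{2}$$

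The potential is spin independent and is summed over periodic images. We take it to be bounded, decaying and superstable [12]:

$$|v(r)|\le C(1+r)^{-6},\qquad V\ge A\sum_c N_c^2-BN,\quad A>0, \tag{3}$$

where the $N_c$ count the atoms in cells of about unit size. Constants $C$ never depend on $N$ or $\nu$.

The HFDHE2 potential [13] used by MSF is of this type. Let $\epsilon$ and $r_m$ be the depth and position of its minimum. The potential exceeds its exponential core minus $200\epsilon(1+r^2/r_m^2)^{-2}$, and this function has a positive Fourier transform, which implies superstability [12].

For fermions with $\nu$ spin states we put $m=N/\nu$ and $p_F=(6\pi^2\rho/\nu)^{1/3}$. We let $\nu\to\infty$ and $m\to\infty$ at arbitrary relative rates. This covers the case in which the thermodynamic limit is taken first.

All states are translation invariant. We regard $\Psi(R)$ as a vector in spin space, with an auxiliary index if the state is mixed. If $R'$ is the configuration $R$ with atom 1 displaced by ${\bf r}$,

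$$\rho({\bf r})=\int dR\,\Psi^\dagger(R)\Psi(R')=\frac1m\sum_{\bf p}n({\bf p})e^{i{\bf p}\cdot{\bf r}}, \tag{4}$$

with $n({\bf p})\le1$ the spin-averaged occupation. The Fermi sphere $\mathcal F$ contains $|\mathcal F|=m+o(m)$ wave vectors, and $\rho_0({\bf r})$ is the average of $e^{i{\bf p}\cdot{\bf r}}$ over them.

We write $\Psi=\Theta U$, where $\Theta=|\Psi|$ and $U$ is a unit vector. Then $\Theta$ is a Bose wave function, and

$$\langle H\rangle_\Psi=\langle H\rangle_\Theta+ND\int dR\,\Theta^2|\nabla_1U|^2. \tag{5}$$

Let $\Phi$ and $E_B$ be the Bose ground state and its energy. By Eq. (5), $\delta=(\langle H\rangle-E_B)/N$ is nonnegative for any statistics. We call a sequence of states *minimizing* if $\delta\to0$.

Let $N_Q$ be the number of atoms in a cube $Q$ of side $\ell\ge1$, and put $\bar N=\rho\ell^3$. Sides of cubes are always rounded so as to divide $L$. A constant trial function gives $E_B\le CN$. Hence Eq. (3), translation invariance and the Schwarz inequality give, for a minimizing sequence,

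$$\langle-\nabla_1^2\rangle\le C,\qquad\langle N_Q^2\rangle\le C\bar N^2,\qquad\Big\langle\sum_{j\ne1}(1+r_{1j})^{-5}\Big\rangle\le C. \tag{6}$$

Let $u_i$ project atom $i$ on the orbital that is constant in $Q$ and zero outside. The local condensate fraction is the operator $\hat\kappa=N_Q^{-1}\sum_iu_i$, set to zero for an empty cube.

**Assumption B** (the Bose liquid is a single condensed phase). There is a function $\rho_B({\bf r})$, tending to $n_0>0$ at infinity, to which the density matrix of every minimizing Bose sequence converges. Moreover, in every such sequence

$$\big\langle(N_Q/\bar N-1)^2\big\rangle=o(1),\qquad\big\langle(\hat\kappa-n_0)^2\big\rangle=o(1). \tag{7}$$

Here and in Sec. IV, $o(1)$ denotes a term that vanishes when we first follow the sequence and then let $\ell\to\infty$. Assumption B excludes phase coexistence and refers only to bosons. It is not used in Propositions 1 and 2.

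## III. The underlying Bose liquid

**Proposition 1.** *The Fermi ground states form a minimizing sequence.*

To prove this, divide the box into blocks of side $d$. In one block let $\chi$ be the smaller of 1 and the distance to the boundary. Replacing the field operator $\psi$ by $\chi\psi$ in all normal-ordered averages of $\Phi$ defines a mixed Bose state confined to the block [14]. Its density is $\rho\chi^2$. By Eq. (6), its energy is $d^3E_B/L^3+O(d^2)$ and its mean square particle number is $O(d^6)$.

Replace the components with more than $\nu/2$ atoms by the vacuum. This changes the mean number by $O(d^6/\nu)$ and, by Eq. (3), raises the energy by at most the same order. Multiply each remaining component by an antisymmetric spin function built from the first half of the spin states. Put an independent copy of the resulting Fermi state in every block. The blocks interact with an energy $O(N/d)$.

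On average the total number falls short of $N$ by an amount of order $N/d$, and its variance is $O(N)$. Outcomes with more than $N$ atoms can therefore be replaced by the vacuum at a cost $o(N)$. We put the missing atoms in the lowest plane waves of the unused spin states, where each costs at most $O(p_F^2)+2\rho\int|v|$. Thus $\delta\le C/d+o(1)$ for every $d$, which proves the proposition.

Equality of the energies does not by itself make the states alike, because there is no gap. We need the following stronger statement.

**Proposition 2.** *For a minimizing Fermi sequence $\Psi$, the Bose sequence $\Theta$ is minimizing. If $O$ is a bounded operator that acts on the positions of the atoms in a fixed cube and conserves their number, then $\langle O\rangle_\Psi-\langle O\rangle_\Theta\to0$.*

The first part follows from Eq. (5). For the second we must show that $U$ is nearly constant under local rearrangements. Equation (5) would allow $U$ to turn at no cost where $\Theta$ is very small, so such barriers have to be excluded.

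Draw $R$ from $\mu=\Theta^2$. Displace each atom independently, with probability $t=\max(\delta,1/\nu)$, by a Gaussian vector of unit width. Call the result $\tilde R$. Its density $\tilde\mu$ is symmetric and strictly positive. By Eq. (6) the mean potential energy changes by at most $CtN$.

Put ${\bf f}=\frac12\nabla_1\ln\mu$ and $\tilde{\bf f}=\frac12\nabla_1\ln\tilde\mu$. Since $\tilde\mu$ is a convolution of $\mu$, the vector $\tilde{\bf f}(\tilde R)$ is the conditional average of ${\bf f}(R)$ given $\tilde R$. This is the observation of Stam and Blachman [15]. Denoting averages by $\mathsf E$, it gives

$$\mathsf E|{\bf f}|^2-\mathsf E|\tilde{\bf f}|^2=\mathsf E|{\bf f}-\tilde{\bf f}|^2 .$$

The Bose function $\sqrt{\tilde\mu}$ has energy at least $E_B$. Subtracting its energy from Eq. (5), we obtain

$$\mathsf E|\nabla_1U|^2+\mathsf E\big|{\bf f}(R)-\tilde{\bf f}(\tilde R)\big|^2\le Ct. \tag{8}$$

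We now condition on ${\bf r}_1\in Q$, which leaves these averages unchanged by translation invariance. For the rest of this proof, constants may depend on $Q$. Let $Y$ and $\tilde Y$ be the positions of the other atoms before and after the displacement. With $\|\cdot\|$ the norm of $L^2(Q)$, define

$$\phi({\bf x})=\frac{\Psi({\bf x},Y)}{\|\Psi(\cdot,Y)\|},\qquad\theta=|\phi|,\qquad\boldsymbol\beta({\bf x})=\tilde{\bf f}({\bf x},\tilde Y),$$

$$e^2=|\nabla\theta-\boldsymbol\beta\theta|^2+\theta^2|\nabla U|^2 .$$

Then

$$\mathsf E\|\nabla\phi\|^2\le C,\qquad\mathsf E\|e\|^2\le Ct,\qquad\mathsf E\|\boldsymbol\beta\|^2\le C. \tag{9}$$

The first bound is Eq. (6). The second is the part of Eq. (8) in which atom 1 stays in place. The third comes from the part in which it moves. There the factor $t$ cancels, $\mathsf E|{\bf f}|^2$ is bounded, and the Gaussian has a positive minimum on $Q$. The essential point is that the third bound carries no weight $\theta^2$.

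Let $h=\ln(\theta+\sqrt t)$. Since $|\nabla h|\le|\boldsymbol\beta|+e/\sqrt t$, we have $\mathsf E\|\nabla h\|^2\le C$.

Let $\zeta$ be the function of $h$ that equals 0 below $\frac14\ln t$, equals 1 above $\frac18\ln t$, and is linear in between. For small $t$ we have $\theta\ge t^{1/4}/2$ wherever $\zeta>0$. Therefore

$$|\nabla(\zeta U)|\le\frac{8|\nabla h|}{|\ln t|}+\frac{2e}{t^{1/4}},\qquad\mathsf E\|\nabla(\zeta U)\|^2\to0 .$$

Draw ${\bf x}$ from $\theta^2$ and ${\bf x}'$ uniformly in $Q$. For any scalar or vector function $\gamma$ with mean $\bar\gamma$, the Schwarz, Sobolev and Poincaré inequalities give

$$\mathsf E_{{\bf x},{\bf x}'}|\gamma({\bf x})-\gamma({\bf x}')|\le\big(\|\theta^2\|+\ell^{-3/2}\big)\|\gamma-\bar\gamma\|\le C\big(1+\|\nabla\phi\|^2\big)\|\nabla\gamma\|. \tag{10}$$

We apply this to $\gamma=h$, and note that $\theta({\bf x})<\eta$ has probability at most $\eta^2\ell^3$. It follows that $\zeta=1$ at both points with probability tending to one, and that:

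(i) The probability of $\Theta({\bf x}',Y)<\Theta({\bf x},Y)/K$ vanishes when we follow the sequence and then let $K\to\infty$.

Applying Eq. (10) to $\gamma=\zeta U$, we then find:

(ii) $U({\bf x}',Y)-U({\bf x},Y)\to0$ in probability.

It remains to move several atoms. Consider the configurations with exactly $j$ atoms in $Q$. Let $X$ denote their positions, let $Y$ now denote the positions outside, and put $\mu_j=\binom Nj\mu(X,Y)$. Under the conditioning used above, this sector has weight $j\mu_j/\bar N$. Hence (i) and (ii) hold under $\mu_j$ for a move of any one of the $j$ atoms.

The weight of the moves that end in a set $\mathcal A$ is at most the weight of the event in (i) plus $K^2\mu_j(\mathcal A)$. A set of vanishing weight before a move thus has vanishing weight after it. We may therefore apply (ii) to the $j$ atoms in succession. This gives $U(X',Y)-U(X,Y)\to0$ in probability, with $X'$ uniform in $Q^j$.

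Choose an $X'$ for which the mean square difference does not exceed its average, and put $U_0(Y)=U(X',Y)$. Then

$$\binom Nj\int dX\,dY\,\big|\Psi(X,Y)-\Theta(X,Y)U_0(Y)\big|^2\to0. \tag{11}$$

The unit vector $U_0(Y)$ drops out of the average of $O$, and sectors of large $j$ have uniformly small weight by Eq. (6). This proves Proposition 2.

From now on we use Assumption B. Let $\Pi$ project on the states that are symmetric in the positions of the atoms in $Q$. For every minimizing Fermi sequence, Proposition 2 shows that Eq. (7) holds and that, at fixed $\ell$ and ${\bf r}$,

$$\langle\Pi\rangle\to1,\qquad\rho({\bf r})\to\rho_B({\bf r}). \tag{12}$$

For the last limit, note that $\bar N\rho({\bf r})$ is the average of the operator that displaces an atom of $Q$ by ${\bf r}$. This operator acts inside a larger cube and is bounded by the number of atoms there, so Eq. (6) allows us to truncate it.

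## IV. The Fermi liquid

Equation (12) says nothing about distances of order $1/p_F$, where the Fermi statistics shows. We reach these distances through an algebraic identity, which is a continuum counterpart of the slave-rotor decomposition [6]. Everything in this section applies to any minimizing Fermi sequence, and in particular to the exact ground states.

Let $a_\alpha$ annihilate an atom of spin $\alpha$ in the constant orbital of $Q$. Let $J_{\alpha\beta}=\sum_{i\in Q}|\alpha\rangle\langle\beta|_i$ be the total spin operators of the cube. We have $a_\alpha^\dagger a_\beta=\sum_iu_i|\alpha\rangle\langle\beta|_i$, and by symmetry $\Pi u_i\Pi=\hat\kappa\Pi$ for each atom in $Q$. Thus

$$\Pi\,a^\dagger_\alpha a_\beta\,\Pi=\hat\kappa\,J_{\alpha\beta}\,\Pi. \tag{13}$$

On the range of $\Pi$ the spin function of these atoms is antisymmetric, so that $J_{\alpha\alpha}\le1$ there.

We also define

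$$n_\ell({\bf p})=n({\bf p})\prod_{k=1}^3\frac{\sin^2(p_k\ell/2)}{(p_k\ell/2)^2},\qquad\frac1m\sum_{\bf p}n_\ell({\bf p})=\frac{\langle N_Q\hat\kappa\rangle}{\bar N}=n_0+o(1). \tag{14}$$

Let $p_*\ge p_F$ be any cutoff that tends to zero. In sums over $p\le p_*$, replacing $n$ by $n_\ell$ makes a difference $o(m)$.

**Proposition 3.** *With $x_+=\max(x,0)$,*

$$\frac1m\sum_{\bf p}\big(n_\ell({\bf p})-n_0\big)_+=o(1),\qquad\frac1m\sum_{p\le p_*}\big(n({\bf p})-n_0\big)_+\to0. \tag{15}$$

To see this, fix $\kappa>n_0$. Let $\Pi_\kappa$ be the product of $\Pi$ and the projector on $\hat\kappa\le\kappa$, and put $b_\alpha=a_\alpha\Pi_\kappa$. Equation (13) gives $b_\alpha^\dagger b_\alpha\le\kappa$. Also $b_\alpha^2=0$, since at most one atom of spin $\alpha$ is present. The ranges of $b_\alpha$ and $b_\alpha^\dagger$ are then orthogonal, and so $\{b_\alpha,b_\alpha^\dagger\}\le\kappa$.

Tile the box with translates of $Q$. Let $a_{{\bf q}\alpha}$ and $b_{{\bf q}\alpha}$ be the normalized Fourier sums over the tiles. Operators of different tiles anticommute, so $\{b_{{\bf q}\alpha},b^\dagger_{{\bf q}\alpha}\}\le\kappa$, and the norm of $b_{{\bf q}\alpha}$ is at most $\sqrt\kappa$.

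Let $y_{\bf q}$ and $\varepsilon_{\bf q}$ be the spin averages of $\|a_{{\bf q}\alpha}\Psi\|^2$ and $\|(a_{{\bf q}\alpha}-b_{{\bf q}\alpha})\Psi\|^2$. Then $\sqrt{y_{\bf q}}\le\sqrt\kappa+\sqrt{\varepsilon_{\bf q}}$, whence $(y_{\bf q}-\kappa)_+\le2\sqrt{y_{\bf q}\varepsilon_{\bf q}}$. Parseval's identity gives

$$\sum_{\bf q}y_{\bf q}\le m,\qquad\sum_{\bf q}\varepsilon_{\bf q}\le m\langle N_Q(1-\Pi_\kappa)\rangle/\bar N .$$

Moreover, $y_{\bf q}$ is the sum of $n_\ell({\bf p})$ over all ${\bf p}$ equal to ${\bf q}$ modulo the reciprocal lattice of the tiling. By the Schwarz inequality,

$$\frac1m\sum_{\bf p}\big(n_\ell({\bf p})-\kappa\big)_+\le2\left[\frac{\langle N_Q(1-\Pi_\kappa)\rangle}{\bar N}\right]^{1/2}. \tag{16}$$

This inequality holds for every $\nu$. In our limit its right side is $o(1)$, by Eqs. (7) and (12). Finally we use $(n_\ell-n_0)_+\le(n_\ell-\kappa)_++(\kappa/n_0-1)n_\ell$ and let $\kappa$ decrease to $n_0$. This proves Eq. (15).

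To decide when the bound is reached we introduce two measures of fluctuation. Let $P_{ij}$ exchange the spins of atoms $i$ and $j$, and define the spin correlation function by

$$\rho^2g_s({\bf x}-{\bf y})=-\sum_{i\ne j}\langle\delta({\bf r}_i-{\bf x})\delta({\bf r}_j-{\bf y})P_{ij}\rangle .$$

Take a large cube $\mathcal B$ of side $\Lambda/p_F$, with $\Lambda$ fixed. Let $w({\bf r})$ be the fraction of its volume that it shares with its translate by ${\bf r}$. The first measure is the mean square spin of $\mathcal B$,

$$\Delta_s=\frac{\sum_{\alpha\beta}\langle J^{\mathcal B}_{\alpha\beta}J^{\mathcal B}_{\beta\alpha}\rangle}{\nu\rho|\mathcal B|}=1-\frac\rho\nu\int d{\bf r}\,w\,g_s\ \ge0. \tag{17}$$

It tends to 1 for independent random spins. In the ideal Fermi gas it vanishes for large $\Lambda$.

Let primes refer to the cube $Q'=Q+{\bf r}$, and put $G({\bf r})=\bar N^{-1}\sum_\alpha a_\alpha^\dagger a'_\alpha$. Its average is the smoothed density matrix, $m^{-1}\sum_{\bf p}n_\ell({\bf p})e^{i{\bf p}\cdot{\bf r}}$. The second measure is its integrated variance,

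$$\Delta_G=\frac\rho\nu\int d{\bf r}\,w\,\big(\langle G^\dagger G\rangle-|\langle G\rangle|^2\big)\ \ge0. \tag{18}$$

The total weight in these integrals is $(\rho/\nu)\int w=\Lambda^3/6\pi^2$. In the ideal gas $\Delta_G=O(\Lambda^3/\bar N)$. A finite limit of $\Delta_G$ signals inhomogeneity on large scales, such as a pattern of currents.

The Fourier coefficients $W({\bf p})$ of $w$ are nonnegative and add up to $w(0)=1$. We write $\bar n=W*n_\ell$ for the distribution smoothed over a width $p_F/\Lambda$.

**Proposition 4.** *The momentum distribution obeys the sum rule*

$$\frac1m\sum_{\bf p}n_\ell({\bf p})\,\bar n({\bf p})=n_0^2(1-\Delta_s)-\Delta_G+o(1). \tag{19}$$

For disjoint cubes the anticommutation rules give $\bar N^2G^\dagger G=N_{Q'}\hat\kappa'+S_0$, where

$$S_0=-\sum_{i\in Q,\,j\in Q'}u_iu'_jP_{ij}.$$

The first term contributes at most $1/\bar N$ to $\langle G^\dagger G\rangle$. Let $S$ be the same sum as $S_0$ without the factors $u_iu_j'$. Equation (13), applied in both cubes, gives

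$$\Pi\Pi'S_0\Pi\Pi'=\hat\kappa\hat\kappa'\,S\,\Pi\Pi' .$$

Both $S_0$ and $S$ conserve $N_Q$ and $N_{Q'}$, and both become operators of norm at most 1 on division by $N_QN_{Q'}$. By Eq. (7), $\langle|N_QN_{Q'}/\bar N^2-1|\rangle=o(1)$, so we may divide by $N_QN_{Q'}$ in place of $\bar N^2$. Equations (7) and (12) then let us replace $\Pi$ and $\Pi'$ by 1, and $\hat\kappa$ and $\hat\kappa'$ by $n_0$. Each error is bounded by averages that involve a single cube. Hence, uniformly in the separation,

$$\langle G^\dagger G\rangle=\frac{n_0^2}{\ell^6}\int_Qd{\bf x}\int_{Q'}d{\bf y}\,g_s({\bf x}-{\bf y})+o(1). \tag{20}$$

We multiply Eq. (20) by $\rho w/\nu$ and integrate. For overlapping cubes both sides are bounded by Eq. (6), and these separations have weight $O(\ell^3/\nu)$. The average over $Q$ and $Q'$ can be dropped, because $w$ varies by $O(\ell p_F)$ across a cube and the integral of $|g_s|$ over any unit cell is bounded by Eq. (6). The right side thus gives $n_0^2(1-\Delta_s)+o(1)$. The left side gives $\Delta_G+m^{-1}\sum n_\ell\bar n$. This proves Eq. (19).

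We now define the mean occupation of the Fermi sphere and a measure of the distortion of the Fermi sea:

$$\bar Z=\frac1m\sum_{{\bf p}\in\mathcal F}n({\bf p}),\qquad\Delta_F=\frac1m\Big[\max_{|\Omega|=|\mathcal F|}\sum_{{\bf p}\in\Omega}n_\ell-\sum_{{\bf p}\in\mathcal F}n_\ell\Big].$$

The quantity $\Delta_F$ tends to zero whenever the most occupied plane waves are those inside the sphere.

We call the liquid *normal* if $\Delta_s$, $\Delta_G$ and $\Delta_F$ vanish when we follow the sequence, then let $\ell\to\infty$, and then let $\Lambda\to\infty$. These conditions say that the liquid is paramagnetic and homogeneous and has a spherical Fermi sea. They make no reference to $n_0$ or to the existence of a step.

**Theorem.** *Under Assumption B, every minimizing Fermi sequence satisfies*

$$n_0(1-\Delta_s)-\frac{\Delta_G}{n_0}-\Delta_F-o(1)\ \le\ \bar Z\ \le\ n_0+o(1). \tag{21}$$

*If the liquid is normal, then*

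$$\frac1m\sum_{p\le p_*}\big|n({\bf p})-n_0\,1_{\mathcal F}({\bf p})\big|\to0, \tag{22}$$

*and the density matrix factorizes on all length scales at once:*

$$\sup_{0<s\le L/2}\ \frac{3}{4\pi s^3}\int_{r<s}d{\bf r}\,\big|\rho({\bf r})-\rho_0({\bf r})\rho_B({\bf r})\big|^2\to0. \tag{23}$$

The upper bound in Eq. (21) follows from Eq. (15). For the lower bound put $y=\min(\bar n/n_0,1)$. By convexity $\bar n$ also satisfies the first of Eqs. (15), so $\sum|\bar n-n_0y|=o(m)$. By Eq. (14), $\sum y\le|\mathcal F|+o(m)$. Among weights $0\le y\le1$ with a given sum, $\sum n_\ell y$ is largest when they are placed on the largest values of $n_\ell$. Since $n_\ell\le1$,

$$\frac1m\sum_{\bf p}n_\ell\bar n\le n_0(\bar Z+\Delta_F)+o(1).$$

Comparison with Eq. (19) gives Eq. (21).

Next, Eqs. (14) and (15) imply

$$\frac1m\sum_{\bf p}\big|n_\ell-n_0\,1_{\mathcal F}\big|=2(n_0-\bar Z)+o(1). \tag{24}$$

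In a normal liquid $\bar Z\to n_0$, and Eq. (22) follows.

To prove Eq. (23) it suffices to treat bounded sequences of radii and sequences with $s\to\infty$. For bounded radii, $\rho_0\to1$ and $\rho\to\rho_B$. The convergence is uniform because the kinetic energy bounds $|\nabla\rho|$.

For $s\to\infty$, split the sum in Eq. (4) at $p_F$. By Eq. (22) the inner part differs from $n_0\rho_0$ by a uniformly small amount. The outer part, $\rho_>({\bf r})$, is the transform of a positive measure $\sigma$ and tends pointwise to $\rho_B-n_0$. By Lévy's theorem $\sigma$ converges weakly. Its limit has no point masses, because $\rho_B-n_0$ vanishes at infinity. The mean of $|\rho_>|^2$ over the ball is

$$\iint d\sigma({\bf p})\,d\sigma({\bf p}')\,\frac{3j_1(s|{\bf p}-{\bf p}'|)}{s|{\bf p}-{\bf p}'|}.$$

For any $\eta>0$, pairs with $|{\bf p}-{\bf p}'|>\eta$ drop out as $s\to\infty$. The limiting weight of the remaining pairs vanishes with $\eta$. The mean of $|\rho_B-n_0|^2$ vanishes as well, and the proof is complete.

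The conditions of normality cannot be weakened. If $\bar Z\to n_0$, then Eq. (24) gives $\Delta_F=o(1)$ and makes the left side of Eq. (19) tend to $n_0^2$ for large $\Lambda$. Hence $\Delta_s$ and $\Delta_G$ vanish too.

We finally show that normal minimizing sequences exist, so that the constant $n_0$ in Eq. (15) is the best possible. Here we suppose, as is usual, that the condensate of $\Phi$ occupies the state $p=0$.

Fix a closed shell of $m_0$ wave vectors ${\bf k}$, and let $z({\bf r})$ be the unit vector with components $e^{i{\bf k}\cdot{\bf r}}/\sqrt{m_0}$. Take $\Phi(R)\bigotimes_iz({\bf r}_i)$ and trace out the indices ${\bf k}$. The resulting spatial state has energy $E_B+O(N/L^2)$. Its density matrix is exactly that of $\Phi$ times that of the filled shell.

The Young diagrams of this state have at most $m_0$ rows, of lengths $\lambda_c$. The sum of the spatial transpositions over ordered pairs has eigenvalue

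$$\sum_c\lambda_c(\lambda_c-2c+1)\ge\sum_c\lambda_c^2-2m_0N .$$

Its average is $\sum_{i\ne j}\langle|z^\dagger({\bf r}_i)z({\bf r}_j)|^2\rangle_\Phi$. This equals $N^2/m_0+o(N^2)$, because by Eq. (7) the density is uniform on the scale $L$. Hence $\langle\sum_c(\lambda_c-N/m_0)^2\rangle=o(N^2)$.

We may therefore restrict the state to diagrams with $\lambda_1\le\nu$, for a suitable $\nu=[1+o(1)]N/m_0$, and lose only a vanishing weight. The restriction commutes with $H\ge E_B$, so the sequence remains minimizing. These are exactly the diagrams allowed for fermions with $\nu$ spin states. Letting $m_0$ grow slowly, we obtain a minimizing Fermi sequence with $\bar Z\to n_0$, which is therefore normal.

## V. Conclusions

We have shown that the factorization found numerically by MSF has an exact limit, and that this limit requires neither weak coupling nor low density. With many spin states the Fermi ground state is locally a Bose ground state, for every potential satisfying Eq. (3). When the Bose liquid is a single condensed phase, its condensate fraction takes the place of unity in the Pauli principle at small momenta. A normal liquid reaches this bound, so that $n(p)$ becomes a step of height $n_0$ and $\rho=\rho_0\rho_B$. In this limit the step can be obtained from a Bose calculation, which has no sign problem.

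The result has three limitations.

First, we have not proved Assumption B, nor that the exact Fermi ground state is normal. Both are statements about which phase is realized. If the ground state is not normal, Eqs. (15), (19) and (21) still hold.

Second, Eq. (22) is convergence in the mean. It fixes the drop of $n(p)$ across any shell of fixed relative thickness around $p_F$, but it does not resolve structure in a shell whose relative thickness shrinks with $\nu$.

Third, our estimates give no useful error bar at $\nu=2$, and we offer no new numerical value for either isotope. For real $^3$He, MSF found that Eq. (1) overestimates the kinetic energy by 14% and underestimates the tail of $\rho(r)$ by about 20%. Apart from simulation errors, these deviations can now be read as corrections due to the finite number of spin states. They remain to be calculated.

## References

[1] A. B. Migdal, Sov. Phys. JETP **5**, 333 (1957); J. M. Luttinger, Phys. Rev. **119**, 1153 (1960).

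[2] S. Moroni, G. Senatore and S. Fantoni, Phys. Rev. B **55**, 1040 (1997); arXiv:cond-mat/9608134.

[3] M. Boninsegni, arXiv:2605.00629 (2026).

[4] J. Boronat, A. Polls and A. Fabrocini, Phys. Rev. B **56**, 11854 (1997).

[5] F. Y. Wu and E. Feenberg, Phys. Rev. **128**, 943 (1962).

[6] S. Florens and A. Georges, Phys. Rev. B **66**, 165111 (2002); **70**, 035114 (2004).

[7] C. N. Yang and Y.-Z. You, Chin. Phys. Lett. **28**, 020503 (2011).

[8] B. Song, Y. Yan, C. He, Z. Ren, Q. Zhou and G.-B. Jo, Phys. Rev. X **10**, 041053 (2020); arXiv:1912.12105.

[9] J. Feldman, H. Knörrer and E. Trubowitz, Commun. Math. Phys. **247**, 1 (2004).

[10] N. Benedikter, E. L. Giacomelli, A. B. Lauritsen and S. Lill, arXiv:2602.12067 (2026).

[11] OpenAI, *Ground-state condensation in the dilute hard-sphere gas* and *Quantum Depletion and Momentum Distribution in the Dilute Hard-Sphere Bose Gas*, preprints, github.com/openai/math (2026).

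[12] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969); Commun. Math. Phys. **18**, 127 (1970).

[13] R. A. Aziz, V. P. S. Nain, J. S. Carley, W. L. Taylor and G. T. McConville, J. Chem. Phys. **70**, 4330 (1979).

[14] M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[15] A. J. Stam, Inform. Control **2**, 101 (1959); N. M. Blachman, IEEE Trans. Inform. Theory **11**, 267 (1965).
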